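\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\title{The spectral sequence of the primitive filtration of the Leibniz complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\kk}{\Bbbk}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
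\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\glie}{{\g_{\mathrm{Lie}}}}
\newcommand{\lie}{\mathsf{Lie}}
\newcommand{\ce}{\mathrm{CE}}
\newcommand{\dleib}{d_{\mathrm{Leib}}}
\newcommand{\filt}{\mathsf{f}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{L}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\begin{abstract}
Powell proved that the primitive filtration of the Leibniz complex of a Leibniz algebra $\g$ consists of subcomplexes, its associated graded being the symmetric algebra on Pirashvili's complex. We determine this filtered complex, up to filtered quasi-isomorphism, from a coalgebra built out of two Chevalley-Eilenberg complexes of the Lie quotient of $\g$. This identifies the $E^1$- and $E^2$-pages of the spectral sequence, locates its first non-zero higher differential, and gives a necessary and sufficient condition for degeneration.

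For an $\nat$-graded Lie algebra with reductive part of weight zero, we calculate every page, the homology of Pirashvili's complex and the Leibniz homology. In finite dimension this gives a rational formula for the Poincar\'e series. No such formula exists for Leibniz algebras in general: we construct a finite-dimensional one whose Poincar\'e series is transcendental.
\end{abstract}

\maketitle

\section{Introduction}

The homology $HL_*(\g)$ of a right Leibniz algebra $\g$ is calculated by Loday's complex $(T(s\g),\dleib)$, which surjects onto the Chevalley-Eilenberg complex of the Lie quotient $\glie$. Working over a field $\kk$ of characteristic zero, Pirashvili \cite{Pir19} observed that the free graded Lie algebra $\lie(s\g)\subset T(s\g)$ is a subcomplex (see also \cite{Uch}). Mostovoy \cite{Mos} and Powell \cite{Pow} showed that this subcomplex is acyclic above degree one when $\g$ is free. It therefore calculates the derived functors of $\g\mapsto\glie$.

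Let $\filt_nT(s\g)$ be the span of the products of at most $n$ elements of $\lie(s\g)$. The main theorem of \cite{Pow}, conjectured by Loday, states that this is a subcomplex, and that $\filt_n/\filt_{n-1}\cong S^n(\lie(s\g))$ as complexes. It yields the \emph{primitive spectral sequence}
\[
E^1=S^*\big(H_*(\lie(s\g))\big)\ \Rightarrow\ HL_*(\g),
\]
whose edge homomorphism is the comparison map $HL_*(\g)\to H_*(\glie)$ \cite[Theorems 4.2 and 4.3]{Pow}. That theorem does not say what $H_*(\lie(s\g))$ is, nor when the higher differentials vanish.

We answer both questions in terms of Lie algebra homology. The Lie algebra $\glie$ acts on $\g$ on the right, and $x\otimes\omega\mapsto\overline{x}\wedge\omega$ induces maps
\[
\rho_n: H_{n-1}(\glie;\g)\longrightarrow H_n(\glie),\qquad n\geq1 .
\]
The mapping cone $\K(\g)=\ce(\glie)\oplus s^2\ce(\glie;\g)$ of the underlying chain map is a cocommutative DG coalgebra, which is finite-dimensional if $\g$ is. Write $\Q\K(\g)$ for its Quillen DG Lie algebra.

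\begin{THM}[Theorem \ref{thm:model}]\label{THM:model}
For every Leibniz algebra $\g$, there is a natural morphism of filtered complexes
\[
\ce(\glie)\otimes_\tau U\Q\K(\g)\longrightarrow (T(s\g),\dleib)
\]
that is a quasi-isomorphism on each filtration quotient. Moreover:
\begin{enumerate}
\item $H_{\geq2}(\lie(s\g))\cong H_*(\Q\K(\g))$, naturally and as graded Lie algebras;
\item the primitive spectral sequence has $E^2\cong H_*(\glie)\otimes S^*\big(H_{\geq2}(\lie(s\g))\big)$.
\end{enumerate}
\end{THM}

The maps $\rho_n$ alone decide how long the spectral sequence remains at $E^2$.

\begin{THM}[Theorem \ref{thm:degen}]\label{THM:degen}
Let $\g$ be a Leibniz algebra.
\begin{enumerate}
\item If $m$ is the least integer such that $\rho_m$ is not surjective, then $m\geq3$, $d^r=0$ for $2\leq r<m-1$, and $d^{m-1}\neq0$.
\item The spectral sequence degenerates at $E^2$ if and only if every $\rho_n$ is surjective, if and only if the comparison map is surjective. In this case, setting $\Z_n:=\ker\rho_n$,
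\[
H_{\geq2}(\lie(s\g))\cong\lie(\Z),\qquad HL_*(\g)\cong H_*(\glie)\otimes T(\Z).
\]
\end{enumerate}
\end{THM}

For a large class of Lie algebras, everything can be calculated. Let $P(H)=\sum_n\dim H_n\,t^n$.

\begin{THM}[Theorem \ref{thm:graded}]\label{THM:graded}
Let $\g=\bigoplus_{w\geq0}\g^w$ be a Lie algebra with a weight grading such that $\g^0$ is finite-dimensional and reductive. Suppose that $\g$ is a sum of finite-dimensional modules over $\fs:=[\g^0,\g^0]$. Let $\fr$ be the sum of the centre of $\g^0$ and the $\g^w$ for $w>0$, and set $\Z^\rel_n:=\ker\big(H_{n-1}(\fr;\g)_\fs\to H_n(\fr)_\fs\big)$. Let $e_1,\dots,e_l$ be the exponents of $\fs$.
\begin{enumerate}
\item $H_{\geq2}(\lie(s\g))\cong\fp\times\lie(\Z^\rel)$, where $\fp$ is abelian with a basis in degrees $2e_1,\dots,2e_l$.
\item For $r\geq2$, the differential $d^r$ is non-zero if and only if $r\in\{2e_1,\dots,2e_l\}$.
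\item $HL_*(\g)\cong H_*(\fr)_\fs\otimes T(\Z^\rel)$. If $\g$ is finite-dimensional, then
\[
P(HL_*(\g))=\frac{P(H_*(\g))}{P(H_*(\g))-t\,P(H_*(\g;\g))}.
\]
\end{enumerate}
\end{THM}

This applies to reductive Lie algebras, to their parabolic subalgebras and to all positively graded Lie algebras. One would like such a formula for every finite-dimensional Leibniz algebra. This is impossible.

\begin{THM}[Proposition \ref{prop:every_r} and Theorem \ref{thm:wild}]\label{THM:wild}
\
\begin{enumerate}
\item For each $r\geq2$, there is a finite-dimensional solvable Leibniz algebra for which $d^r$ is the first non-zero differential after $d^1$.
\item There is a finite-dimensional solvable Leibniz algebra $\g$ such that $P(HL_*(\g))$ is transcendental.
\end{enumerate}
\end{THM}

The algebra in (2) is not a Lie algebra. We do not know whether $P(HL_*(\g))$ is rational for every finite-dimensional Lie algebra. The hypothesis on the characteristic cannot be dropped from Theorem \ref{THM:model} (Remark \ref{rem:charp}).

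The closest earlier work is the following. The DG Lie algebra $\E$ of Section \ref{sect:model} and its relation to the Leibniz complex are due to Mostovoy \cite{Mos}. Kotov and Strobl \cite{KS} interpret the Leibniz complex as the Chevalley-Eilenberg complex of an $L_\infty$-algebra; this is not used here. For Lie algebras, the maps $\rho_n$ occur in Pirashvili's paper \cite{Pir94}, together with a different spectral sequence, and Dzhumadil'daev and Davydov \cite{DD} give a model for the quotient of the Leibniz cochains by the Chevalley-Eilenberg cochains. Lodder \cite{Lod} proved the isomorphism in Theorem \ref{THM:graded}(3) for abelian extensions of simple real Lie algebras, assuming that certain classes have invariant representatives. Cornulier \cite{Cor} proved that the reduced Koszul map vanishes in non-zero weights, which amounts to the surjectivity of $\rho_3$ in those weights.

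Three ideas are borrowed from other subjects. The proof of Theorem \ref{THM:degen} follows the pattern of the theory of Golod rings (see \cite{Avr}). The use of the Euler derivation in Theorem \ref{THM:graded} is familiar in cyclic homology \cite{Goo}. Modules over a tensor product of two free algebras are a known source of irrational series in local algebra (cf.\ \cite{Roos}).

\subsection{Notation and basics}
Gradings are homological, Koszul signs are in force, and $s$ denotes suspension. DG Lie algebras and their modules are $\nat$-graded; modules are right modules. A \emph{coalgebra} is an $\nat$-graded cocommutative DG coalgebra $C$ with $C_0=\kk$. The Chevalley-Eilenberg coalgebra of $\h$ is $\ce(\h)=S^*(s\h)$, and $\ce(\h;N)$ is the complex with coefficients in $N$.

Filtrations are increasing, exhaustive and bounded below. Hence a filtered map that is an isomorphism on some page is a quasi-isomorphism. The term $E^r_{p,q}$ has filtration $p$ and total degree $p+q$.

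\tableofcontents

\part{A model for the primitive filtration}

\section{Twisted tensor products}\label{sect:twist}

This Section collects the homotopical algebra that is needed.

\subsection{Lie models}
For a coalgebra $C$, let $\Q C=\lie(s^{-1}C_{>0})$ be Quillen's DG Lie algebra. A twisting morphism $\tau:C\to\m$ to a DG Lie algebra is a map of degree $-1$ satisfying $\partial\tau+\frac12[\tau,\tau]=0$ in $\Hom(C_{>0},\m)$. We use the following standard facts (see \cite[Appendix B]{Qui} and \cite[Chapter 11]{LV}).
\begin{itemize}
\item Twisting morphisms $C\to\m$ correspond to coalgebra maps $C\to\ce(\m)$ and to DG Lie algebra maps $\Q C\to\m$.
\item The unit $C\to\ce(\Q C)$ is a quasi-isomorphism. So is $\kk\oplus sW\to\ce(\lie(W))$, for an $\nat$-graded complex $W$.
\item Symmetrization $S^*(\m)\to U\m$ is an isomorphism of complexes that identifies $S^{\leq j}(\m)$ with the $j$th stage $\filt_jU\m$ of the Poincar\'e-Birkhoff-Witt filtration. The functors $S^j$ commute with homology.
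\end{itemize}

\begin{lem}\label{lem:white}
Let $f:\m\to\m'$ be a map of DG Lie algebras with $H_0(\m)=H_0(\m')=0$. If $\cone\,\ce(f)$ has no homology in degrees $\leq m$, then $\cone f$ has no homology in degrees $<m$.
\end{lem}

\begin{proof}
Let $k$ be minimal with $H_k(\cone f)\neq0$, and filter $\cone\,\ce(f)$ by word length. The quotient of length one is $s\,\cone f$. The homology of $s\m$ and $s\m'$ lies in degrees $\geq2$, so the quotient $\cone\,S^j(sf)$ has no homology below degree $k+1+2(j-1)$. This bound is at least $k+3$ for $j\geq2$. Thus $H_{k+1}(\cone\,\ce(f))\cong H_k(\cone f)\neq0$, and $k\geq m$.
\end{proof}

Since the unit is a quasi-isomorphism, one deduces:

\begin{cor}\label{cor:white}
Let $K$ be a coalgebra with $H_0(\Q K)=0$.
\begin{enumerate}
\item If $H_0(\m)=0$ and $K\to\ce(\m)$ is a quasi-isomorphism of coalgebras, then $\Q K\to\m$ is a quasi-isomorphism.
\item If $H_0(\Q K')=0$ and the cone of a coalgebra map $f:K\to K'$ has no homology in degrees $\leq m$, then $\cone\,\Q f$ has no homology in degrees $<m$.
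\end{enumerate}
\end{cor}

\subsection{The filtered complex of a twisting morphism}
For $\phi\in\Hom(C,U\m)$, let $\phi^\sharp$ be the endomorphism $c\otimes u\mapsto\sum\pm\,c'\otimes\phi(c'')u$ of $C\otimes U\m$. The assignment $\phi\mapsto\phi^\sharp$ is a morphism of DG algebras for the convolution product $\star$.

\begin{defn}
For a twisting morphism $\tau:C\to\m$, let $\B(\tau)=C\otimes_\tau U\m$ be $C\otimes U\m$ with differential $d+\tau^\sharp$, where $d$ is the tensor product differential. Filter it by
\[
\filt_n\B(\tau):=\sum_{i+j\leq n}C_i\otimes\filt_jU\m .
\]
\end{defn}

If $\phi$ takes values in $\m$ and vanishes in degrees $<p$, then $\phi^\sharp$ lowers the filtration by at least $p-1$. In particular, $\B(\tau)$ is a filtered complex.

\begin{lem}\label{lem:gauge}
Suppose that $\tau$ takes values in a DG Lie subalgebra $\fk\subset\m$ with $H_i(\fk)=0$ for $i\leq m-2$. Then there is a twisting morphism $\tau':C\to\fk$ vanishing in degrees $<m$ such that $\B(\tau')\cong\B(\tau)$ as filtered complexes. Moreover, $\tau$ and $\tau'$ induce chain homotopic maps to $\m/[\m,\m]$.
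\end{lem}

\begin{proof}
By induction, suppose that $\tau$ vanishes in degrees $<p$, where $1\leq p<m$. The Maurer-Cartan equation shows that $\tau(C_p)$ consists of cycles of $\fk_{p-1}$, hence of boundaries. Choose $\lambda:C_p\to\fk_p$ with $d\lambda=-\tau|_{C_p}$, and extend it by zero. The convolution exponential $\gamma=\exp(\lambda)$ is a finite sum in each degree. Set
\[
\tau':=\gamma^{-1}\star\tau\star\gamma+\gamma^{-1}\star\partial\gamma .
\]
This is the gauge transform of $\tau$ by $\lambda$ in the DG Lie algebra $\Hom(C_{>0},\fk)$, so it is a twisting morphism with values in $\fk$. The difference $\tau'-\tau-\partial\lambda$ is a sum of iterated brackets, each involving $\lambda$ and at least one further factor. These vanish in degrees $\leq p$ and take values in $[\m,\m]$. Hence $\tau'$ vanishes in degrees $\leq p$, and $\tau'-\tau\equiv\partial\lambda$ modulo $[\m,\m]$.

Finally, $\gamma^\sharp=\exp(\lambda^\sharp)$ and its inverse preserve the filtration, and $(\gamma^\sharp)^{-1}(d+\tau^\sharp)\gamma^\sharp=d+\tau'^\sharp$.
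\end{proof}

\begin{lem}\label{lem:pages}
Suppose that $\tau$ vanishes in degrees $<m$, where $m\geq3$. Then
\[
E^r(\B(\tau))\cong H_*(C)\otimes S^*(H_*(\m))\qquad\text{for }2\leq r\leq m-1,
\]
and $d^r=0$ for $2\leq r<m-1$. The differential $d^{m-1}$ sends $[c]\in H_m(C)$ to $\pm[\tau(c)]\in H_{m-1}(\m)\subset E^{m-1}_{1,m-2}$.
\end{lem}

\begin{proof}
The filtered complex $\B(0)\cong C\otimes S^*(\m)$ has $E^1=C\otimes S^*(H_*(\m))$ and $d^1=d_C\otimes1$, and it degenerates at $E^2$. The perturbation $\tau^\sharp$ lowers filtration by at least $m-1$. It therefore changes neither $E^r$ for $r\leq m-1$ nor $d^r$ for $r<m-1$. For a cycle $c\in C_m$, the boundary of $c\otimes1$ is $\pm1\otimes\tau(c)$.
\end{proof}

\begin{lem}\label{lem:invariance}
Let $\tau:C\to\m$ and $\tau':C'\to\m'$ be twisting morphisms. Let $\varphi:C\to C'$ and $\psi:\m\to\m'$ be quasi-isomorphisms, of coalgebras and of DG Lie algebras respectively, with $\psi\tau=\tau'\varphi$. Then the induced map $\B(\tau)\to\B(\tau')$ is:
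\begin{enumerate}
\item an isomorphism on $E^1$, if $\varphi$ is the identity;
\item a quasi-isomorphism, if $H_0(\m)=0$;
\item an isomorphism on $E^2$, if $H_0(\m)=H_1(\m)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The associated graded of $\B(\tau)$ is $C\otimes S^*(\m)$. Filtering this by the degree in $C$ leaves only the differential of $\m$, and $S^*(\psi)$ is a quasi-isomorphism.

(2) Filter $\B(\tau)$ itself by the degree in $C$. The first page is $C\otimes H_*(U\m)$. The twisting contributes to the next differential only through $H_0(\m)=0$, so the second page is $H_*(C)\otimes H_*(U\m)$.

(3) By (1), we may assume that $\psi$ is the identity. Apply Lemma \ref{lem:gauge} to $\tau'$ with $m=3$, and transform $\tau=\tau'\varphi$ by the corresponding maps $\lambda\varphi$. Both twisting morphisms then vanish in degrees $<3$, and the map is still $\varphi\otimes1$. Now use Lemma \ref{lem:pages}.
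\end{proof}

\section{The model}\label{sect:model}

This Section proves Theorem \ref{THM:model}. DG objects are allowed because they are required in Section \ref{sect:examples}.

\subsection{Pairs}

\begin{defn}[Cf.\ \cite{LP98}]
A \emph{pair} $(\h,N)$ consists of a DG Lie algebra $\h$, a DG $\h$-module $N$, and a morphism of DG modules $\pi:N\to\h$ such that $H_0(\pi)$ is surjective.
\end{defn}

If $\h$ and $N$ lie in degree zero, then $xy:=x\cdot\pi(y)$ makes $N$ a Leibniz algebra. Every Leibniz algebra $\g$ arises in this way from the pair $(\glie,\g)$.

Following \cite{Mos}, let $\E=\h\ltimes\lie(sN)$, with $[sx,a]=s(x\cdot a)$ for $x\in N$ and $a\in\h$. The differential extends that of $\h$ by $d(sx)=\pi(x)-s(dx)$. This defines a DG Lie algebra, because $\pi$ is equivariant, and $H_0(\E)=0$. Since $U\E\cong U\h\otimes T(sN)$, the complex $\kk\otimes_{U\h}U\E$ has underlying space $T(sN)$. We denote it simply by $T(sN)$. The image of $\filt_nU\E$ in it is the span $\filt_nT(sN)$ of the products of at most $n$ Lie elements. These images are thus subcomplexes, with associated graded $S^*(\E/\h)$.

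\begin{prop}[Cf.\ \cite{Mos}]\label{prop:most}
If $\h$ and $N$ lie in degree zero, then $T(sN)$ is the Leibniz complex of $N$ and $\E/\h$ is Pirashvili's complex. For the pair $(\glie,\g)$, one has $H_0(\E)=H_1(\E)=0$ and $H_n(\E)=H_n(\lie(s\g))$ for $n\geq2$.
\end{prop}

\begin{proof}
In $U\E$, the boundary of $sx_1\cdots sx_n$ is $\sum_j(-1)^{j+1}sx_1\cdots\pi(x_j)\cdots sx_n$. Commute $\pi(x_j)$ to the left, where it acts as zero on $\kk$. What remains is Loday's formula
\[
\sum_{i<j}(-1)^{j+1}\,sx_1\cdots s(x_ix_j)\cdots\widehat{sx_j}\cdots sx_n .
\]
The chain map $\E\to U\E\to T(sN)$ has kernel $\h$ and image $\lie(sN)$. Finally, $d[sx,sy]=-s(xy+yx)$, and the elements $xy+yx$ span the kernel of $\g\to\glie$.
\end{proof}

In particular, this recovers the main theorem of \cite{Pow}.

\subsection{The coalgebra of a pair}

\begin{defn}
Let $\K(\h,N):=S^*(s\h)\otimes(\kk\oplus s^2N)\subset\ce(\E)$. For a Leibniz algebra $\g$, set $\K(\g):=\K(\glie,\g)$.
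\end{defn}

This subspace is stable under the coproduct. It is stable under the differential, since no bracket of two elements of $sN$ arises. It contains $\ce(\h)$, with quotient $s^2\ce(\h;N)$. For $\K(\g)$, the connecting maps of this extension are the $\rho_n$, up to sign.

The Lie algebra $H_0(\Q\K(\h,N))$ is generated by $\h_0$. The primitive elements $s\h_1\oplus s^2N_0$ give the relations $d\h_1+\pi(N_0)=\h_0$. Hence $H_0(\Q\K(\h,N))=0$.

\begin{nota}
For an inclusion of coalgebras $C\subset K$, set $\B(C,K):=\B(\tau)$, where $\tau:C\to\Q K$ is the restriction of the universal twisting morphism of $K$.
\end{nota}

\begin{prop}\label{prop:pair}
For a pair $(\h,N)$, the natural map $\Q\K(\h,N)\to\E$ is a quasi-isomorphism. There is a natural quasi-isomorphism $\B(\ce(\h),\K(\h,N))\to T(sN)$. If $\h$ lies in degree zero, this is a filtered map and an isomorphism on $E^1$.
\end{prop}

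\begin{proof}
Filter $\K(\h,N)\subset\ce(\E)$ by the number of letters from $N$. Passing to the associated graded replaces $\pi$ by zero, and the inclusion becomes
\[
\ce(\h;\kk\oplus s^2N)\longrightarrow\ce\big(\h;\ce(\lie(sN))\big).
\]
This is induced by a quasi-isomorphism of coefficients, so it is a quasi-isomorphism. The first statement follows from Corollary \ref{cor:white}(1).

Let $\sigma:\ce(\h)\to\h\subset\E$ be the canonical twisting morphism. By Lemma \ref{lem:invariance}(1), the map $\B(\ce(\h),\K(\h,N))\to\B(\sigma)$ is an isomorphism on $E^1$. The counit of $\ce(\h)$ gives a chain map $\B(\sigma)\to\kk\otimes_{U\h}U\E$. Filter its source by $\sum_{i+j\leq n}S^i(s\h)\otimes\filt_jU\E$; this is the usual filtration when $\h$ lies in degree zero. The associated graded map is obtained by applying $S^*$ to
\[
\cone(\h\hookrightarrow\E)=s\h\oplus\E\longrightarrow\E/\h ,
\]
which is a quasi-isomorphism.
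\end{proof}

\begin{thm}\label{thm:model}
For a Leibniz algebra $\g$, the natural map $\B(\ce(\glie),\K(\g))\to(T(s\g),\dleib)$ is an isomorphism of spectral sequences from $E^1$ onwards. Moreover,
\[
H_*(\Q\K(\g))\cong H_{\geq2}(\lie(s\g)),\qquad E^2\cong H_*(\glie)\otimes S^*\big(H_{\geq2}(\lie(s\g))\big),
\]
where the first isomorphism is a natural isomorphism of graded Lie algebras.
\end{thm}

\begin{proof}
Combine Propositions \ref{prop:most} and \ref{prop:pair}. Since $\Q\K(\g)$ has no homology in degrees $0$ and $1$, Lemmas \ref{lem:gauge} and \ref{lem:pages} apply with $m=3$ and give $E^2$.
\end{proof}

\begin{rem}
For a finite-dimensional Lie algebra $\g$, the dual of $\K(\g)$ is the truncated Weil algebra $\Lambda(\g^*)\otimes S^{\leq1}(\g^*)$. Thus, over $\mathbb{Q}$ and for $n\geq2$, the group $H_n(\lie(s\g))$ is $\pi_{n+1}$ of the $2$-connected rational space modelled by that algebra.
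\end{rem}

\section{The higher differentials}

This Section proves Theorem \ref{THM:degen}. The argument is given in a form that also applies to the relative complexes of Section \ref{sect:graded}.

\begin{defn}
An inclusion of coalgebras $C\subset K$ is a \emph{square-zero extension} if $J:=K/C$ lies in degrees $\geq2$ and the composite $K\to K\otimes K\to J\otimes J$ is zero. For $n\geq1$, write $\rho_n:H_{n+1}(J)\to H_n(C)$ for the connecting map, and set $\Z_n:=\ker\rho_n$.
\end{defn}

The basic example is $\ce(\glie)\subset\K(\g)$.

\begin{prop}\label{prop:golod}
Let $C\subset K$ be a square-zero extension with $H_0(\Q K)=H_1(\Q K)=0$, and consider the spectral sequence of $\B(C,K)$.
\begin{enumerate}
\item If $m$ is minimal such that $\rho_m$ is not surjective, then $m\geq3$ and $d^r=0$ for $2\leq r<m-1$. The differential $d^{m-1}$ is non-zero on $E^{m-1}_{m,0}=H_m(C)$.
\item If every $\rho_n$ is surjective, then the spectral sequence degenerates at $E^2$, and
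\[
H_*(\Q K)\cong\lie(\Z),\qquad H_*(\B(C,K))\cong H_*(C)\otimes T(\Z).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Set $m=\infty$ in case (2). The hypothesis gives $H_n(K)\cong H_n(\ce(\Q K))=0$ for $n=1,2$, so $m\geq3$.

Choose a chain map $J\to s\Z$ that induces a retraction of $H_*(J)$ onto $s\Z$. Give $\kk\oplus s\Z$ the zero differential, and declare $s\Z$ primitive. Since the extension is square-zero, we obtain a coalgebra map
\[
f:K\longrightarrow\kk\oplus s\Z
\]
that vanishes on $C_{>0}$. By the long exact sequence, $H_n(f)$ is surjective for $n\geq1$, with kernel $\mathrm{coker}\,\rho_n$. Hence $f$ is surjective and its cone has no homology in degrees $\leq m$. By Corollary \ref{cor:white}(2), the kernel $\fk$ of the surjection $\Q f:\Q K\to\lie(\Z)$ satisfies $H_i(\fk)=0$ for $i\leq m-2$. The twisting morphism $\tau:C\to\Q K$ takes values in $\fk$.

If $m=\infty$, then $\Q f$ is a quasi-isomorphism. By Lemma \ref{lem:invariance}(1), the map from $\B(C,K)$ to the untwisted product $C\otimes T(\Z)$ is an isomorphism on $E^1$. This proves (2).

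If $m<\infty$, use Lemma \ref{lem:gauge} to replace $\tau$ by $\tau'$ vanishing in degrees $<m$. Lemma \ref{lem:pages} gives the vanishing statement, and identifies $d^{m-1}$ on $H_m(C)$ with $\pm[\tau']$. The abelianization of $\Q K$ is $s^{-1}K_{>0}$. By the last assertion of Lemma \ref{lem:gauge}, the composite
\[
H_m(C)\xrightarrow{[\tau']}H_{m-1}(\Q K)\longrightarrow H_{m-1}(s^{-1}K_{>0})=H_m(K)
\]
is induced by the inclusion $C\subset K$, up to sign. Its kernel is the image of $\rho_m$, so it is non-zero.
\end{proof}

\begin{thm}\label{thm:degen}
For a Leibniz algebra $\g$, the conclusions of Proposition \ref{prop:golod} hold for the primitive spectral sequence, with $C=\ce(\glie)$ and $H_*(\Q K)=H_{\geq2}(\lie(s\g))$. The comparison map is surjective if and only if every $\rho_n$ is surjective, and bijective if and only if every $\rho_n$ is bijective.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:model}. The comparison map is the edge homomorphism \cite[Theorem 4.3]{Pow}, so it is surjective precisely when no $d^r$ with $r\geq2$ is non-zero on the bottom row. By Proposition \ref{prop:golod}, this happens precisely when every $\rho_n$ is surjective. In that case, it is injective if and only if $E^2$ is reduced to its bottom row, that is, $\Z=0$.
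\end{proof}

\begin{exam}\label{exam:free}
The free Leibniz algebra $\g$ on $V$ is the free module on $V$ over $\glie=\lie(V)$ (see \cite{LP93}). Hence $\rho_1$ is the identity of $V$, and the other $\rho_n$ have zero source and target. Thus $H_{\geq2}(\lie(s\g))=0$, which is the theorem of Mostovoy and Powell.
\end{exam}

\part{Calculations}

\section{Graded Lie algebras}\label{sect:graded}

This Section first splits off the contribution of a Levi factor, and then proves Theorem \ref{THM:graded}.

\subsection{The Levi factor}

\begin{hyp}\label{hyp:levi}
The Leibniz algebra $\g$ satisfies $\glie=\fs\ltimes\fr$, with $\fs$ finite-dimensional semisimple, and $\g$ is a sum of finite-dimensional $\fs$-modules.
\end{hyp}

This holds for every finite-dimensional $\g$. Recall that $H^*(\fs)$ is an exterior algebra on generators of degrees $2e_i+1$, where $e_1,\dots,e_l$ are the exponents of $\fs$. Recall also that $H_*(\fs;M)=0$ for a non-trivial finite-dimensional simple module $M$ (see \cite{Kos} for both facts).

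Let $\fp$ be the abelian graded Lie algebra with basis $y_i$ of degree $2e_i$, and let $\kappa:\ce(\fp)\to\fp$ be the canonical twisting morphism. Then $\B(\kappa)$ is the tensor product of the acyclic Koszul complexes $\Lambda(sy_i)\otimes\kk[y_i]$. In the $i$th factor, the differential lowers filtration by exactly $2e_i$.

For $a\in\fs$, multiplication by $sa$ is a coderivation of $\K(\g)$. Its commutator with the differential is the action of $a$, up to sign. Dividing by the images of all these coderivations gives a coalgebra $K^\rel$. It is a square-zero extension of $C^\rel:=\ce(\fr)_\fs$, with quotient $J^\rel=s^2\ce(\fr;\g)_\fs$.

\begin{prop}\label{prop:levi}
Under Hypothesis \ref{hyp:levi}, one has $H_{\geq2}(\lie(s\g))\cong\fp\times H_*(\Q K^\rel)$. From $E^2$ onwards, the primitive spectral sequence is the tensor product of the spectral sequences of $\B(\kappa)$ and $\B(C^\rel,K^\rel)$.
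\end{prop}

\begin{proof}
The projections $\g\to\glie\to\fs$ induce a map $\K(\g)\to\K(\fs)$. Using the coproduct, we obtain a coalgebra map
\[
\theta:\K(\g)\longrightarrow\K(\fs)\otimes K^\rel ,
\]
which restricts to $\ce(\glie)\to\ce(\fs)\otimes C^\rel$. We claim that both maps are quasi-isomorphisms.

For $M=\kk$ or $\g$, the projection
\begin{equation}\label{eqn:HS}
\ce(\glie;M)=\ce(\fs;\ce(\fr;M))\longrightarrow\ce(\fs)\otimes\ce(\fr;M)_\fs
\end{equation}
is a quasi-isomorphism, because the non-trivial isotypic components have no $\fs$-homology (cf.\ \cite{HS}). The case $M=\kk$ treats the restriction of $\theta$. For $\theta$ itself, filter by the number of letters from the coefficient modules. The associated graded of the target has the acyclic summand $s^2\ce(\fs;\fs)\otimes(C^\rel\oplus J^\rel)$. Modulo this summand, $\theta$ becomes the sum of the two maps \eqref{eqn:HS}. This proves the claim.

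The inclusion $\ce(\fs)\subset\K(\fs)$ is a quasi-isomorphism, so the dual of $\K(\fs)$ has free graded commutative cohomology. Choosing cocycles for the generators and dualizing gives a quasi-isomorphism of coalgebras $\K(\fs)\to\ce(\fp)$. We obtain a quasi-isomorphism
\[
\K(\g)\longrightarrow\ce(\fp)\otimes K^\rel\longrightarrow\ce(\fp\times\Q K^\rel).
\]
Since $\K(\g)\to K^\rel$ is surjective, $H_0(\Q K^\rel)=0$. Corollary \ref{cor:white}(1) shows that $\psi:\Q\K(\g)\to\fp\times\Q K^\rel$ is a quasi-isomorphism, which gives the first statement.

Finally, apply Lemma \ref{lem:invariance}(3) to $\psi$ and to $\varphi:\ce(\glie)\to\ce(\fp)\otimes C^\rel$. The filtered complex of the target twisting morphism is $\B(\kappa)\otimes\B(C^\rel,K^\rel)$, and the K\"unneth theorem concludes the proof.
\end{proof}

\subsection{The calculation}

\begin{thm}\label{thm:graded}
Let $\g=\fs\ltimes\fr$ be a graded Lie algebra as in Theorem \ref{THM:graded}. Then the connecting maps $\rho^\rel_n:H_{n-1}(\fr;\g)_\fs\to H_n(\fr)_\fs$ of $C^\rel\subset K^\rel$ are surjective for all $n\geq1$, and the three conclusions of Theorem \ref{THM:graded} hold.
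\end{thm}

\begin{proof}
The maps $\rho_n^\rel$ preserve weight. Let $\fz$ be the centre of $\g^0$. In weight zero, the complexes $\ce(\fr)$ and $\ce(\fr;\g)$ are $\Lambda^*\fz$ and $\g^0\otimes\Lambda^*\fz$, with zero differential. The map $\fz\otimes\Lambda^{n-1}\fz\to\Lambda^n\fz$ is surjective, which treats this weight.

Let $D$ be the derivation of $\fr$ that multiplies by the weight. Then $x\mapsto(x,Dx)$ is a Lie algebra map from $\fr$ to the semidirect product of $\fr$ with the module $\g$. Apply $\ce$ and project onto the summand that is linear in $\g$. This gives an $\fs$-equivariant chain map $\ce(\fr)\to s\,\ce(\fr;\g)$,
\[
x_1\wedge\dots\wedge x_n\longmapsto\sum_i(-1)^{i-1}Dx_i\otimes x_1\wedge\dots\widehat{x_i}\dots\wedge x_n .
\]
Its composite with $\rho^\rel_n$ is multiplication by the weight, up to sign. Hence $\rho_n^\rel$ is surjective in positive weights too.

By Proposition \ref{prop:levi}, $\Q K^\rel$ has no homology in degrees $0$ and $1$. Proposition \ref{prop:golod}(2) therefore applies to $C^\rel\subset K^\rel$. Together with Proposition \ref{prop:levi} and the description of $\B(\kappa)$, it gives (1), (2) and the isomorphism in (3).

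If $\g$ is finite-dimensional, set $a=P(H_*(\fr)_\fs)$ and $b=P(H_*(\fr;\g)_\fs)$. Surjectivity gives $P(\Z^\rel)=tb-(a-1)$, so that $P(HL_*(\g))=a/(a-tb)$. Multiply numerator and denominator by $P(H_*(\fs))$ and use \eqref{eqn:HS}.
\end{proof}

\begin{exam}
\
\begin{enumerate}
\item For a semisimple Lie algebra $\fs$, the homology of Pirashvili's complex is $\fs$ in degree one, together with one class in each of the degrees $2e_1,\dots,2e_l$. For $\mathfrak{sl}_n$, the non-zero higher differentials are $d^2,d^4,\dots,d^{2n-2}$.
\item For the three-dimensional Heisenberg algebra, $P(H_*(\g))=1+2t+2t^2+t^3$ and $P(H_*(\g;\g))=2+5t+4t^2+t^3$. Hence
\[
P(HL_*(\g))=\frac{1+t+t^2}{1-t-2t^2-t^3}=1+2t+5t^2+10t^3+22t^4+\cdots .
\]
\end{enumerate}
\end{exam}

\begin{rem}
The grading is needed. Let $\g$ be nilpotent of dimension $n$. Poincar\'e duality identifies $H_{n-1}(\g;\g)$ with the outer derivations of $\g$, and $\rho_n$ with the trace. If all derivations of $\g\neq0$ are nilpotent, then $\rho_n$ is not surjective. The spectral sequence then fails to degenerate at $E^2$, although $\fs=0$.
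\end{rem}

\section{Limits to further simplification}\label{sect:examples}

This Section proves Theorem \ref{THM:wild}, using a single family of solvable Leibniz algebras.

\subsection{A family of examples}\label{subsect:family}
Let $\h=\ft\ltimes V$, where $\ft$ and $V$ are finite-dimensional and abelian. Suppose that $V$ has a basis $(v_i)$ with $[v_i,z]=\alpha_i(z)v_i$ for $z\in\ft$, where the weights $\alpha_i\in\ft^*$ are non-zero. A weight-graded $S^*(V)$-module $M$ is then an $\h$-module. The subscript $(0)$ denotes the part of weight zero, regarded as a quotient. Since $\ft$ acts on $\ce(\h;M)$ by null-homotopic maps, the projection
\begin{equation}\label{eqn:weight}
\ce(\h;M)\longrightarrow\ce(\ft)\otimes\ce(V;M)_{(0)}
\end{equation}
is a quasi-isomorphism.

Choose integers $n_i\geq2$ such that no non-empty subfamily of $(n_i\alpha_i)$ has sum zero. Set $A:=S^*(V)/(v_i^{n_i})$, with augmentation ideal $I$. Let $N_0:=\ft\otimes A$, where $\h$ acts on the factor $A$. Define a surjective module map $\pi:N_0\to\h$ by
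\[
\pi(z\otimes1)=z,\qquad\pi(z\otimes v)=[z,v]\ \ (v\in V),\qquad\pi(\ft\otimes I^2)=0 .
\]
For a finite-dimensional weight-graded $S^*(V)$-module $W$, extend $\pi$ by zero to $N_0\oplus W$. Then $(\h,N_0\oplus W)$ is a pair, and $N_0\oplus W$ is a finite-dimensional Leibniz algebra. It is solvable, since $\ker\pi$ is an abelian ideal with quotient $\h$.

The Koszul homology $H_*(V;A)$ is an exterior algebra on classes of weights $n_i\alpha_i$. By the choice of the $n_i$,
\begin{equation}\label{eqn:N0}
\ft=\ft\otimes1\ \subset\ \ce(V;N_0)_{(0)}\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{prop}\label{prop:every_r}
For $r\geq2$, there is a solvable Leibniz algebra of dimension $3\cdot2^r$ for which $d^r$ is the first non-zero differential after $d^1$.
\end{prop}

\begin{proof}
Take $\dim\ft=1$ and $\dim V=r+1$, with weights $1,\dots,1,-r$ and $(n_i)=(2,\dots,2,3)$. Let $\g=N_0$, identified with $A$. For $f\in I^2$, the symmetrized Leibniz product of $f$ and $v_i$ is $-\alpha_ifv_i$. That of $v_i$ and $v_j$ is $-(\alpha_i+\alpha_j)v_iv_j$, and $\alpha_i+\alpha_j\neq0$. Hence the symmetrized products span $I^2=\ker\pi$, and $\glie=\h$.

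By \eqref{eqn:weight}, $H_*(\h)=\Lambda^*\ft\otimes(\kk\oplus\Lambda^{r+1}V)$. By \eqref{eqn:weight} and \eqref{eqn:N0}, $H_*(\h;\g)$ lies in degrees $0$ and $1$. Thus $\rho_n$ is surjective for $n\leq r$, but $\rho_{r+1}$ is not. Apply Theorem \ref{thm:degen}.
\end{proof}

\subsection{Transcendental Poincar\'e series}
Let $L$ be a vector space of dimension $n$, and let $L'$ be a second copy. Place both in degree one and set $\Gamma:=\lie(L)\times\lie(L')$. Then $U\Gamma$ is the graded tensor product $T(L)\otimes T(L')$.

\begin{prop}\label{prop:module}
Let $X_0,X_1$ be vector spaces of finite dimensions $x_0,x_1$, and let $\mu:X_1\to X_0\otimes(L\oplus L')$ be linear. Let $Q(t)$ be the Hilbert series of the cokernel of the induced map $X_1\otimes U\Gamma\to X_0\otimes U\Gamma$, with $X_0$ in degree zero. Then there is a finite-dimensional solvable Leibniz algebra $\g$ such that
\[
\frac1{P(HL_*(\g))}=1-t(1+t)\,Q(t)-\frac{t\,(2-x_0t+x_1t^2)}{(1-nt)^2}.
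\]
\end{prop}

\begin{proof}
\emph{Step 1: the algebra.} In Section \ref{subsect:family}, take $\dim\ft=2$ and $V=\kk a\oplus L\oplus\kk b\oplus L'$, in degree zero. Give the four summands the weights $(1,0)$, $(-1,0)$, $(0,1)$ and $(0,-1)$. Take $n_i=3$ for $a$ and $b$, and $n_i=2$ otherwise.

Let $\mu_1,\mu_2$ be the components of $\mu$ in $X_0\otimes L$ and $X_0\otimes L'$. Set
\[
\Sigma:=S^*(L\oplus L')/S^{\geq3}(L\oplus L'),\qquad W:=(X_0\oplus X_1)\otimes\Sigma ,
\]
with $X_0$ of weight $(0,0)$ and $X_1$ of weight $(-1,-1)$. Let $L$ and $L'$ act by multiplication. Let $a$ and $b$ act $\Sigma$-linearly, by zero on $X_0$, and on $X_1$ by $-\mu_2$ and $\mu_1$ respectively. These operators commute and have the correct weights. Set $\g:=N_0\oplus W$.

\emph{Step 2: the part of weight zero.} The coalgebra $R:=\ce(V)_{(0)}$ is $(\kk\oplus L\wedge a)\otimes(\kk\oplus L'\wedge b)$. Identifying $L\wedge a$ and $L'\wedge b$ with the suspensions of the generators of $\Gamma$ gives a quasi-isomorphism of coalgebras $\varphi:R\to\ce(\Gamma)$. Let $\sigma:R\to\Gamma$ be its twisting morphism.

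Both coordinates of a weight of $\Lambda^*V$ are at most $1$. So only the weights of $W$ in $\{0,-1\}^2$ contribute to $\ce(V;W)_{(0)}$. The submodule $X_0\otimes\Sigma$ contributes the tensor product of $X_0$ with the complexes
\[
\kk\oplus\big(L\wedge a\xrightarrow{\ \cong\ }L\otimes a\big)\quad\text{and}\quad\kk\oplus\big(L'\wedge b\xrightarrow{\ \cong\ }L'\otimes b\big),
\]
which is quasi-isomorphic to $X_0$. The quotient module $X_1\otimes\Sigma$ contributes only $X_1\otimes a\wedge b$. For $x\in X_1$, set
\[
\tilde x:=x\otimes a\wedge b+\mu_1(x)\wedge a+\mu_2(x)\wedge b\ \in\ W\otimes\Lambda^2V,
\]
where the last two terms lie in $X_0\otimes\Lambda^2V$. The formula $d(w\otimes v\wedge v')=wv\otimes v'-wv'\otimes v$ shows that $\tilde x$ is a cycle. Its reduced $R$-coaction is $\mu(x)\in X_0\otimes R_2$. Together with \eqref{eqn:N0}, this shows that
\[
Y:=\ft\oplus X_0\oplus\tilde X_1\ \subset\ \ce(V;\g)_{(0)}
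\]
is an $R$-subcomodule with zero differential, and that the inclusion is a quasi-isomorphism.

\emph{Step 3: an equivalent pair with trivial product.} Let $\h':=\ft\times\Gamma$ and $N':=Y\otimes_\sigma U\Gamma$, with $\ft$ acting trivially. Let $\pi'$ be the composite $N'\to N'\otimes_{U\Gamma}\kk=Y\to\ft$. Since $\ft$ is central in $\h'$, this defines a pair. There are morphisms of coalgebras
\[
\K(\h,\g)\longrightarrow\K(\h,\g)_{(0)}\longleftarrow\ce(\ft)\otimes(R\oplus s^2Y)\longrightarrow\K(\h',N').
\]
The first is the projection and the second is the inclusion. In the third term, the only non-zero component of the differential is induced by $s^2\ft\to s\ft$. The last map is the identity on $\ce(\ft)$, is $\varphi$ on $R$, and on $Y$ is the standard map of DG comodules
\[
\eta:Y\longrightarrow\ce(\Gamma;N'),\qquad y\longmapsto\sum(y'\otimes1)\otimes\varphi(y''),
\]
where $\sum y'\otimes y''$ is the coaction. It commutes with the components of the differentials induced by $\pi$ and $\pi'$. Indeed, both vanish on $X_0\oplus\tilde X_1$, and they agree on $\ft$.

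The DG module $N'$ is a finite iterated extension of free $U\Gamma$-modules. Hence $\ce(\Gamma;N')\to N'\otimes_{U\Gamma}\kk=Y$ is a quasi-isomorphism, and so is its section $\eta$. By \eqref{eqn:weight} and Step 2, all three morphisms are therefore quasi-isomorphisms. They restrict to quasi-isomorphisms
\[
\ce(\h)\longrightarrow\ce(\ft)\otimes R=\ce(\ft)\otimes R\longrightarrow\ce(\h').
\]
All four coalgebras satisfy $H_0(\Q(-))=0$. For the two in the middle, this holds because the degree one part $s\ft$ is the boundary of the primitive subspace $s^2\ft$. Corollary \ref{cor:white}(2), Lemma \ref{lem:invariance}(2) and Propositions \ref{prop:most} and \ref{prop:pair} now give $HL_*(\g)\cong H_*(T(sN'))$.

The image of $\pi'$ acts trivially on $N'$. So the differential of $T(sN')=\kk\otimes_{U\h'}U\E$ is just that induced from $N'$, and
\[
HL_*(\g)\cong T\big(sH_*(N')\big).
\]

\emph{Step 4: the count.} The complex $N'$ is the direct sum of $\ft\otimes U\Gamma$ and the two-term complex $\tilde X_1\otimes U\Gamma\to X_0\otimes U\Gamma$ induced by $\pm\mu$. Here $\tilde X_1$ lies in degree two. Put $G=(1-nt)^{-2}$. The cokernel has series $Q$, so the kernel has series $x_1t^2G-t(x_0G-Q)$. Thus
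\[
P(H_*(N'))=(1+t)Q+(2-x_0t+x_1t^2)G .
\]
The result follows, since $1/P(HL_*(\g))=1-tP(H_*(N'))$.
\end{proof}

\begin{thm}\label{thm:wild}
Let $\A=T(L)/(\mathrm{Rel})$, where $L$ is finite-dimensional and $\mathrm{Rel}\subset L^{\otimes(c+1)}$ for some $c\geq1$. There is a finite-dimensional solvable Leibniz algebra $\g$ such that
\[
\frac1{P(HL_*(\g))}+t^{1-c}(1+t)\,P(\A)
\]
is a rational function. In particular, there is a solvable Leibniz algebra of dimension $678$ for which $P(HL_*(\g))$ is transcendental.
\end{thm}

\begin{proof}
Write $u'\in L'$ for the copy of $u\in L$. The rules $x\cdot u=xu$ and $x\cdot u'=(-1)^{|x|}ux$ make $T^{\geq c}(L)$ a right $U\Gamma$-module, generated by $X_0=L^{\otimes c}$. Fix a basis of $L$. Each word of length $c+1$ can be written as $wu=v\tilde w$, with $u,v$ letters, and gives the linear relation
\[
w\cdot u=(-1)^c\,\tilde w\cdot v' .
\]
These relations present $T^{\geq c}(L)$. Indeed, they allow the letters of $L'$ to be removed one at a time. The module they define is thus spanned by $X_0\otimes T(L)$, which maps isomorphically onto $T^{\geq c}(L)$.

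Submodules of $T^{\geq c}(L)$ are two-sided ideals. Adding the linear relations $\mathrm{Rel}\subset X_0\otimes L$ therefore presents $\A_{\geq c}$. Apply Proposition \ref{prop:module} with $X_1=L^{\otimes(c+1)}\oplus\mathrm{Rel}$. Since $t^cQ(t)$ differs from $P(\A)$ by a polynomial, the first statement follows.

For the second, let $\A$ be generated by two elements subject to the two Serre relations of affine $\mathfrak{sl}_2$, so that $c=3$. By the Gabber-Kac theorem \cite[Theorem 9.11]{Kac}, $\A$ is the enveloping algebra of the positive part of this Kac-Moody algebra. That part has dimension two in each odd height and one in each even height. Hence
\[
P(\A)=\prod_{j\geq1}(1-t^{2j-1})^{-2}(1-t^{2j})^{-1}.
\]
This series converges for $|t|<1$ and grows faster than every power of $(1-t)^{-1}$ as $t\to1^-$. It is therefore not algebraic, and neither is $P(HL_*(\g))$. Here $\dim N_0=2\cdot3^2\cdot2^4=288$ and $\dim W=(8+18)\cdot15=390$.
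\end{proof}

\subsection{Positive characteristic}

\begin{rem}\label{rem:charp}
Theorem \ref{THM:model}(1) fails in every odd characteristic $p$. Let $\g$ be the free Leibniz algebra on one generator $v$, weighted by length in $v$. As in Example \ref{exam:free}, all the $\rho_n$ are bijective, so $\K(\g)$ has the homology of $\kk$.

The DG algebra $U\glie\otimes T(s\g)$ of Section \ref{sect:model} is still defined. It shows that the Lie subalgebra $\mathfrak{l}\subset T(s\g)$ generated by $s\g$ is a subcomplex of the Leibniz complex. The element $x=sv\otimes sv\in\mathfrak{l}_2$ has boundary $y=-s(v^2)$ in that DG algebra. Hence
\[
d(x^p)=\sum_{i=0}^{p-1}x^i\,y\,x^{p-1-i}=\mathrm{ad}(x)^{p-1}(y)
\]
is a non-zero cycle of $\mathfrak{l}_{2p-1}$, of weight $2p$. The part of $\mathfrak{l}_{2p}$ of weight $2p$ is spanned by brackets of $2p$ copies of $sv$, and these vanish. So $H_{2p-1}(\mathfrak{l})\neq0$.

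On the other hand, $\Q\K(\g)$ is only claimed to be a model in characteristic zero, where the acyclicity of $\K(\g)$ forces $H_{\geq 2}(\lie(s\g))=0$. The calculation shows that this implication, and with it the acyclicity theorem of Mostovoy and Powell, is false in characteristic $p$. The precise sense in which Theorem \ref{THM:model}(1) fails is thus that $H_{\geq2}(\mathfrak{l})$ is not an invariant of the quasi-isomorphism type of $\K(\g)$: it distinguishes $\g$ from the zero algebra.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Avr} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{Cor} Y. Cornulier, \emph{On the Koszul map of Lie algebras}, arXiv:1403.3895.

\bibitem{DD} A.~S. Dzhumadil'daev and A.~A. Davydov, \emph{Factor-complex for Leibniz cohomology}, Comm. Algebra 29 (2001).

\bibitem{Goo} T.~G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

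\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.

\bibitem{Kac} V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Kos} J.-L. Koszul, \emph{Homologie et cohomologie des alg\`ebres de Lie}, Bull. Soc. Math. France 78 (1950), 65--127.

\bibitem{KS} A. Kotov and T. Strobl, \emph{The embedding tensor, Leibniz-Loday algebras, and their higher gauge theories}, arXiv:1812.08611.

\bibitem{LP93} J.-L. Loday and T. Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. 296 (1993), 139--158.

\bibitem{LP98} J.-L. Loday and T. Pirashvili, \emph{The tensor category of linear maps and Leibniz algebras}, Georgian Math. J. 5 (1998), 263--276.

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

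\bibitem{Lod} J.~M. Lodder, \emph{A structure theorem for Leibniz homology}, arXiv:1104.0972.

\bibitem{Mos} J. Mostovoy, \emph{Differential graded Lie algebras and Leibniz algebra cohomology}, arXiv:1910.03754.

\bibitem{Pir94} T. Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier 44 (1994), 401--411.

\bibitem{Pir19} T. Pirashvili, \emph{A subcomplex of Leibniz complex}, arXiv:1904.00121.

\bibitem{Pow} G. Powell, \emph{The primitive filtration of the Leibniz complex}, arXiv:2109.10766.

\bibitem{Qui} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{Roos} J.-E. Roos, \emph{Good and bad Koszul algebras and their Hochschild homology connection}, J. Pure Appl. Algebra 201 (2005), 295--327.

\bibitem{Uch} K. Uchino, \emph{Derived bracket construction and anti-cyclic subcomplex of Leibniz (co)homology complex}, arXiv:1312.7268.

\end{thebibliography}

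\end{document}
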